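\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Monomial Ideals, WLP and Matchings]{Monomial Ideals in Three Variables, the Weak Lefschetz Property and Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
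\begin{abstract}
We determine, up to a set of density zero, which artinian monomial ideals in three variables, with any given number of generators, have the Weak Lefschetz Property (WLP) in characteristic zero. For almost all exponents, multiplication by a general linear form has in every degree the largest rank allowed by the positions of the non-zero entries of its matrix. Thus the WLP is almost always equivalent to the existence of matchings, and is almost always implied by the semistability of the syzygy bundle. We also prove that the conjecture of Migliore, Mir\'o-Roig and Nagel on level monomial almost complete intersections holds for a set of parameters of density one. In characteristic $p$ the picture is reversed: almost all ideals with a semistable syzygy bundle fail the WLP, and the exponents for which the WLP holds are described exactly by a finite automaton reading their base $p$ digits.
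\end{abstract}

\maketitle

\section{Introduction}

Let $R=K[x,y,z]$, where $K$ is an infinite field, and let $A=R/I=\bigoplus_{d\geq 0}A_d$ be the quotient of $R$ by an artinian monomial ideal. The algebra $A$ has the {\em Weak Lefschetz Property} (WLP) if, for some linear form $L$, all the maps $\times L:A_{d-1}\to A_d$ have maximal rank. Since $I$ is monomial, one may take $L=x+y+z$ (\cite{MMN}, Proposition 2.2), as we do throughout.

In the monomial bases, $\times L$ is given by a matrix of zeros and ones. This is the incidence matrix of the bipartite graph $G_d(A)$ that joins each monomial of $A_{d-1}$ to its multiples in $A_d$. The rank of $\times L$ is therefore at most the {\em matching number} of $G_d(A)$, the largest number of pairwise disjoint edges. Perfect matchings of $G_d(A)$ correspond to lozenge tilings of a triangle with triangular holes, one for each generator of $I$ of degree at most $d$. When the matrix is square, its determinant counts these tilings with signs \cite{CN1}.

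For complete intersections no cancellation occurs. Li and Zanello \cite{LZ} found that the determinant is, up to sign, the number of plane partitions in a box (see also \cite{CGJL}). They thereby identified the characteristics in which Stanley's theorem \cite{St} on the WLP breaks down in three variables. The answer can be expressed through the base $p$ digits of the exponents \cite{Han,BK2}, and has recently been extended to monomial complete intersections in any number of variables \cite{KMRR,La}. Cook and Nagel \cite{CN2} settled the case of algebras of type two in characteristic zero.

As soon as a hole lies in the interior of the triangle, the signs may cancel, as they do for $(x^3,y^3,z^3,xyz)$. No classification is known even for four generators. For level algebras with four generators, Migliore, Mir\'o-Roig and Nagel (\cite{MMN}, Conjecture 6.8) predicted that cancellation is confined to a symmetric family and two sporadic cases. Several special families were treated in \cite{MMN,CN1}, and further ones by Booth and Vraciu \cite{BV1,BV2}, who fix the mixed generator and study determinants that are polynomials in the remaining parameter.

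In this paper we fix an arbitrary number of generators and let all the exponents vary. Our main result, Theorem \ref{main}, says that in characteristic zero, outside a set of exponents of density zero, the rank of $\times L$ equals the matching number in every degree. This solves the classification problem for monomial ideals in three variables asymptotically. The level algebras form a set of density zero themselves and need an additional argument, which shows that the conjecture of \cite{MMN} holds for almost all parameters (Theorem \ref{level}). We do not prove the full conjecture, and our method gives no rate of convergence.

The proof evaluates no signed count in general. The syzygies of $I$ modulo $L$ satisfy a differential equation with three singular points, and changing the exponents acts algebraically on such equations. It follows that, if cancellation has positive upper density, then it takes place along a whole congruence class. We exclude this by using the Frobenius map in large characteristic to produce an example without cancellation in each class.

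The same use of Frobenius gives a complete description in a fixed characteristic $p$. For any number of generators, the WLP is decided by a finite automaton reading the digits of the exponents (Theorem \ref{auto}). We deduce that almost all ideals with a semistable syzygy bundle fail the WLP in characteristic $p$, although almost all of them have it in characteristic zero. We also show that no description by automata exists in characteristic zero.

\section{Preliminary results}

We call a subset of a lattice $\Lambda\cong\ZZ^k$ {\em negligible} if it has $o(N^k)$ points in the ball of radius $N$. ``Almost all'' means all but a negligible set. Under a surjective homomorphism of lattices, a set is negligible if and only if its preimage is.

Fix $m\geq 3$. We consider the ideals $I_\ba=(u_1,\dots,u_m)$, where $u_1,u_2,u_3$ are powers of $x,y,z$ respectively, and $u_4,\dots,u_m$ are arbitrary monomials. Here $\ba\in\NN^{3m-6}$ is the list of the exponents. Put $d_i=\deg u_i$ and $\nu=\frac{1}{m-1}\sum_i d_i$. The {\em syzygy bundle} is
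$$E=\ker\Big(\bigoplus_{i=1}^m\cO_{\mathbb P^2}(-d_i)\longrightarrow\cO_{\mathbb P^2}\Big).$$
It has rank $m-1$ and slope $-\nu$, and $A_d=H^1(E(d))$ for $A=R/I_\ba$.

Let $\ell\cong\mathbb P^1$ be the line $L=0$. Every vector bundle on $\ell$ has the form $\bigoplus_{i=1}^r\cO(-e_i)$ with $e_1\leq\dots\leq e_r$. It is {\em balanced} if $e_r-e_1\leq 1$. Our first two lemmas are known. We recall the proof of the first one, since we need it in every characteristic.

\begin{lemma}[\cite{BK1}]\label{BK}
If $E|_\ell$ is balanced, then $A$ has the WLP. The converse holds if $E$ is semistable.
\end{lemma}

\begin{proof}
Consider the exact sequence
$$H^0(E(d))\to H^0(E|_\ell(d))\to A_{d-1}\xrightarrow{\times L}A_d\to H^1(E|_\ell(d))\to H^2(E(d-1)).$$
If $E|_\ell$ is balanced, then for each $d$ one of the two groups $H^i(E|_\ell(d))$ vanishes. If it is not, let $d=\min(\lceil\nu\rceil-1,e_r-2)$. Then $e_1\leq d\leq e_r-2$, so both groups are non-zero. Also $\nu-2<d<\nu$, so the two outer terms vanish when $E$ is semistable.
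\end{proof}

\begin{lemma}[\cite{Br}, Section 6]\label{brenner}
The bundle $E$ is semistable if and only if, for every $J\subseteq\{1,\dots,m\}$ with $|J|\geq2$,
$$\sum_{i\in J}(\nu-d_i)\leq\nu-\deg\gcd(u_i:i\in J).$$
\end{lemma}

We next describe $E|_\ell$ by linear algebra, in the manner of Klyachko \cite{Kl}. For the rest of this section we work over $\QQ$, unless otherwise stated. Let $P_1,P_2,P_3$ be the points of $\ell$ where $x,y,z$ vanish, with local parameters $\pi_1=x/y$, $\pi_2=y/z$, $\pi_3=z/x$.

A {\em framed space} is a vector space $V$ of dimension $r$ with three bases $v_{j1},\dots,v_{jr}$, for $j=1,2,3$. Given {\em weights} $\lambda=(\lambda_{ji})\in\ZZ^{3r}$, let $\cE_V[\lambda]$ be the sheaf of $V$-valued rational functions on $\ell$ that equals $V\otimes\cO$ away from the $P_j$, and has the local frame
$$\pi_j^{\lambda_{j1}}v_{j1},\ \dots,\ \pi_j^{\lambda_{jr}}v_{jr}$$
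at $P_j$. It is a vector bundle of degree $-|\lambda|$, where $|\lambda|=\sum\lambda_{ji}$. Adding one integer to all the weights at $P_j$ tensors it with a line bundle. We call a combination of such changes a {\em twist}. We say that the index $\xi=(j,i)$ {\em lies at} $P_j$, and write $\one_\xi\in\ZZ^{3r}$ for the corresponding unit vector.

\begin{example}\label{W}
Let $W=\{w\in\QQ^m:\sum w_i=0\}$. The map $(f_i)\mapsto(f_iu_i)$ embeds $E$ in $W\otimes\cO_{\mathbb P^2}$. Near a point with $x=0$ and $yz\neq0$, its image is defined by requiring each coordinate $w_i$ with $i\neq2$ to be divisible by the power of $x$ occurring in $u_i$. These $m-1$ coordinates determine a basis of $W$. We do the same for $y$, omitting $w_3$, and for $z$, omitting $w_1$. Then $E|_\ell=\cE_W[\lambda]$, where one weight at each point is zero and the other $3m-6$ weights are the entries of $\ba$. In this way the lattice $\ZZ^{3m-6}$ of exponents is identified with the lattice of all weights modulo twists.
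\end{example}

The stalk of $\cE_V[\lambda]$ at $P_j$ depends only on the filtration of $V$ by the subspaces $\langle v_{ji}:\lambda_{ji}\leq n\rangle$. A {\em chamber} is a subset of $\mathbb R^{3r}$ on which the weights at each point are distinct and in a prescribed order. Within a chamber, the three filtrations run through three fixed complete flags.

For a subspace $U\subseteq V$, let $\cE_U[\lambda]\subseteq\cE_V[\lambda]$ be the subbundle of $U$-valued sections. Choose for each $j$ a basis compatible with both $U$ and the $j$th flag. This makes $U$ and $V/U$ framed spaces, whose bundles are $\cE_U[\lambda]$ and $\cE_V[\lambda]/\cE_U[\lambda]$. The weights of $V$ are distributed between them by a rule that depends only on $U$ and on the chamber. For $U\neq0$, set
$$\nu(U)=-\frac{\deg\cE_U[\lambda]}{\dim U}.$$
On a chamber, $\nu(U)$ is one of finitely many linear functions of $\lambda$. We say that $V$ is {\em semistable} (respectively, {\em stable}) for $\lambda$ if $\nu(U)\geq\nu(V)$ (respectively, $\nu(U)>\nu(V)$) whenever $0\neq U\neq V$.

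In Example \ref{W}, the subsheaf $E_U=E\cap(U\otimes\cO_{\mathbb P^2})$ is a subbundle away from the three coordinate points, and it restricts to $\cE_U[\lambda]$ on $\ell$. Hence $W$ is semistable whenever $E$ is.

Differentiation of $V$-valued functions defines a connection $\nabla$ on $\cE_V[\lambda]$ with logarithmic poles at the $P_j$. Its residue at $P_j$ is diagonal in the above frame, with eigenvalues $\lambda_{j1},\dots,\lambda_{jr}$. This gives the following form of the Grauert-M\"ulich theorem.

\begin{lemma}\label{GM}
Every subbundle of $\cE_V[\lambda]$ preserved by $\nabla$ is of the form $\cE_U[\lambda]$. If $V$ is semistable for $\lambda$, then $\cE_V[\lambda]=\bigoplus\cO(-e_i)$ with $e_{i+1}-e_i\leq1$ for all $i$.
\end{lemma}

\begin{proof}
If a subspace of $V\otimes\QQ(\ell)$ is closed under differentiation, then its basis in reduced echelon form has derivative zero. This proves the first claim.

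Suppose that $e_{h+1}-e_h\geq2$, and let $\mathcal F=\bigoplus_{i\leq h}\cO(-e_i)$. Since $\Omega^1(P_1+P_2+P_3)=\cO(1)$, the connection induces an $\cO$-linear map $\mathcal F\to(\cE_V[\lambda]/\mathcal F)(1)$, which is zero for degree reasons. Hence $\mathcal F=\cE_U[\lambda]$ for some $U$, and $\nu(U)<\nu(V)$.
\end{proof}

Suppose now that $\cE_V[\lambda]$ is trivial. Then $V'=H^0(\cE_V[\lambda])$ maps isomorphically to the fiber at each $P_j$. Let $v'_{ji}\in V'$ correspond to the value of $\pi_j^{\lambda_{ji}}v_{ji}$. We call the resulting framed space $V'$ the {\em derived space} of $V$ at $\lambda$.

\begin{lemma}\label{frob}
Suppose that $\cE_V[\lambda]$ is trivial, with derived space $V'$, and that $\cE_{V'}[\kappa]$ is trivial. Then $\cE_V[p\lambda+\kappa]$ is trivial for all sufficiently large primes $p$.
\end{lemma}

\begin{proof}
For large $p$, the three bases of $V$ span the same $\ZZ_{(p)}$-module, the same is true for $V'$, and both trivializations are defined over $\ZZ_{(p)}$. In particular, all our bundles extend over $\ZZ_{(p)}$. We reduce them modulo $p$.

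The Frobenius pullback of $\cE_V[\lambda]\cong V'\otimes\cO$ is $\cE_V[p\lambda]\cong V'\otimes\cO$. In the first trivialization we have $\pi_j^{\lambda_{ji}}v_{ji}\equiv v'_{ji}$ modulo $\pi_j$. Therefore, in the second,
$$\pi_j^{p\lambda_{ji}}v_{ji}\equiv v'_{ji}\pmod{\pi_j^p}.$$
If $p$ exceeds all the differences of the entries of $\kappa$, it follows that the vectors $\pi_j^{p\lambda_{ji}+\kappa_{ji}}v_{ji}$ and the vectors $\pi_j^{\kappa_{ji}}v'_{ji}$ span the same stalk at $P_j$. Thus $\cE_V[p\lambda+\kappa]\cong\cE_{V'}[\kappa]$ is trivial modulo $p$.

A bundle $\cE$ of degree zero is trivial if and only if $H^0(\cE(-1))=0$. By semicontinuity, $\cE_V[p\lambda+\kappa]$ is also trivial over $\QQ$.
\end{proof}

Our last lemma is a zero-one law. Its proof combines the classical Schlesinger transformations \cite{JM} with a recurrence argument of the kind used in \cite{BGT} for the dynamical Mordell-Lang problem. A point of an open cone $C$ is {\em $D$-deep} if its distance from the boundary of $C$ is at least $D$. When $C$ is polyhedral and $D$ is fixed, almost all lattice points of $C$ are $D$-deep.

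\begin{lemma}\label{law}
Let $V$ be a framed space of dimension $r\geq2$, and let $\Lambda$ be a subgroup of $\{\lambda\in\ZZ^{3r}:|\lambda|=0\}$. Let $C$ be a non-empty open convex polyhedral cone in $\Lambda\otimes\mathbb R$. Assume that $C$ is contained in a chamber, and that $V$ is semistable for all $\lambda\in C\cap\Lambda$.

Then there are positive integers $q$ and $D$ with the following property. If a class $g\in\Lambda/q\Lambda$ contains one $D$-deep point $\lambda$ for which $\cE_V[\lambda]$ is trivial, then $\cE_V[\lambda]$ is trivial for almost all $\lambda\in g\cap C$.
\end{lemma}

\begin{proof}
Let $X$ be the set of isomorphism classes of triples $(\lambda,\cE,\nabla)$ of the following kind: $\lambda\in\mathbb C^{3r}$, $\cE$ is a bundle of rank $r$ on $\ell_{\mathbb C}$, and $\nabla$ is a connection on $\cE$ with logarithmic poles at the $P_j$, whose residue at $P_j$ has eigenvalues $\lambda_{j1},\dots,\lambda_{jr}$. Declare a subset of $X$ closed if its preimage in the base of every algebraic family of such triples is Zariski closed. By semicontinuity, the condition $H^0(\cE(-1))\neq0$ is closed.

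For $\lambda\in C\cap\Lambda$, put $\phi(\lambda)=(\lambda,\cE_V[\lambda],\nabla)\in X$. By Lemma \ref{GM}, only finitely many bundles occur in the image of $\phi$. The pairs $(\lambda,\nabla)$ on a fixed bundle form an affine algebraic set. Hence the image of $\phi$ lies in a subspace $X_0\subseteq X$ which is a continuous image of an algebraic set, and so is noetherian.

We first describe how a change of weights acts on $X$. Suppose that $\lambda_{ji}$ is a simple eigenvalue of the residue at $P_j$. Choose a local frame $s_1,\dots,s_r$ such that, at $P_j$, the vector $s_1$ spans the eigenline and the others span its invariant complement. Replace it by $\pi_js_1,s_2,\dots,s_r$. The resulting subsheaf does not depend on the frame, $\nabla$ has logarithmic poles on it, and its weights are $\lambda+\one_{(j,i)}$. This construction works in families, and so do twists.

Any $\mu\in\Lambda$ is the sum of a twist and some number $n$ of unit vectors. By composition we obtain a continuous map $f_\mu:X_\mu\to X$. Here $X_\mu$ is the open set where no two weights at the same point differ by an integer of absolute value at most $n$. Since $C$ lies in a chamber, $\phi(\lambda)\in X_\mu$ for all sufficiently deep $\lambda$, and then $f_\mu(\phi(\lambda))=\phi(\lambda+\mu)$. Consequently, if $\lambda$ and all points of a set $S$ are sufficiently deep in terms of $\mu$, then
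\begin{equation}\label{shift}
\phi(\lambda)\in\overline{\phi(S)}\quad\Longrightarrow\quad\phi(\lambda+\mu)\in\overline{\phi(S+\mu)}.
\end{equation}

Now let $Y$ be minimal among the closed subsets of $X_0$ whose preimage under $\phi$ is not negligible, and put $S=\phi^{-1}(Y)$. By minimality,
\begin{equation}\label{dense}
\text{every non-negligible subset of $S$ has dense image in $Y$.}
\end{equation}
Let $\omega_1,\dots,\omega_k$ be a basis of $\Lambda$. For each $i$ there is $q_i\geq1$ such that $S_i=S\cap(S-q_i\omega_i)$ is not negligible. Otherwise the translates of $S$ by the multiples of $\omega_i$ would be pairwise disjoint up to negligible sets, which would force $S$ to be negligible.

Apply \eqref{dense} and \eqref{shift} to the deep points of $S_i$ and of $S_i+q_i\omega_i$. We find that $\lambda\pm q_i\omega_i\in S$ for every sufficiently deep $\lambda\in S$. Let $q$ be a common multiple of the $q_i$. Two points congruent modulo $q\Lambda$ can be joined by steps $\pm q_i\omega_i$ that stay within a bounded distance of the segment between them. Since $C$ is convex, $S$ contains all sufficiently deep points of some class $g_0\in\Lambda/q\Lambda$.

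Finally, write any class as $g=g_0+\mu$, with $\mu$ in a fixed finite set of representatives. Suppose that the set $S'$ of those $\lambda\in g\cap C$ for which $\cE_V[\lambda]$ is non-trivial is not negligible. By \eqref{dense}, the deep points of $S'-\mu$ have dense image in $Y$. Every sufficiently deep $\lambda\in g$ satisfies $\phi(\lambda-\mu)\in Y$, so \eqref{shift} gives $\phi(\lambda)\in\overline{\phi(S')}$. Hence $\cE_V[\lambda]$ is non-trivial for all such $\lambda$. As there are finitely many classes, one depth $D$ serves for all of them.
\end{proof}

\section{Monomial ideals in characteristic zero}

We begin by showing that, when all the weights are free to vary, every congruence class satisfies the hypothesis of Lemma \ref{law}.

\begin{proposition}\label{stable}
Let $V$ be a framed space, and let $\widetilde C\subseteq\mathbb R^{3r}$ be the set of weights in a given chamber for which $V$ is stable. Then $\cE_V[\lambda]$ is balanced for almost all $\lambda\in\widetilde C\cap\ZZ^{3r}$.
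\end{proposition}

\begin{proof}
We may assume that $r\geq2$ and that $\widetilde C$ is non-empty. It is an open convex polyhedral cone, invariant under twists. Let $\Lambda=\{\lambda\in\ZZ^{3r}:|\lambda|=0\}$ and $C=\widetilde C\cap(\Lambda\otimes\mathbb R)$, and take $q$ and $D$ from Lemma \ref{law}. Call a point $\lambda\in\Lambda$ {\em good} if $\cE_V[\lambda]$ is trivial. Call a class in $\Lambda/q\Lambda$ {\em good} if it contains a $D$-deep good point. We will show that all classes are good.

\smallskip
{\em Step 1: a good class exists.} Start with a very deep $\lambda\in C\cap\Lambda$, and write $\cE_V[\lambda]=\bigoplus\cO(-e_i)$. If $e_1<e_r$, choose an index $\xi$ at $P_1$ such that the fiber of the summand $\cO(-e_1)$ has non-zero $\xi$-coordinate. Replacing $\lambda$ by $\lambda+\one_\xi$ lowers $h^0(\cE_V[\lambda](d))$ by one for each $d\geq e_1$. Hence it replaces $e_1$ by $e_1+1$ and keeps the other $e_i$. By Lemma \ref{GM}, all the $e_i$ are equal after at most $r^2$ such steps. A bounded twist then gives a good point, which is still $D$-deep.

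\smallskip
{\em Step 2: a relation on the indices.} Fix a good class $g$. For indices $\xi$ and $\eta$ lying at different points, write $\xi\to\eta$ if the class $g+\one_\xi-\one_\eta$ is good. By Lemma \ref{law}, we can choose a good point $\lambda\in g\cap C$ such that, for all $\xi$ and $\eta$,
$$\xi\to\eta\quad\Longleftrightarrow\quad\lambda+\one_\xi-\one_\eta\text{ is good}.$$
Indeed, almost every point of $g\cap C$ will do. Let $V'$ be the derived space at $\lambda$. For $\kappa\in\Lambda$ and a large prime $p\equiv1\pmod q$, the point $p\lambda+\kappa$ is $D$-deep and lies in $g+\kappa$. Thus Lemma \ref{frob} gives:
\begin{equation}\label{jump}
\text{if $\cE_{V'}[\kappa]$ is trivial, then the class $g+\kappa$ is good.}
\end{equation}

Let $c_{\xi\eta}$ be the coefficient of $v'_\xi$ when $v'_\eta$ is expanded in the basis containing $v'_\xi$. Suppose that $\xi,\eta,\zeta$ lie at three different points, and that $c_{\xi\eta}$ and $c_{\zeta\eta}$ are non-zero. We claim that
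\begin{equation}\label{three}
\cE_{V'}[a\one_\xi+b\one_\zeta-(a+b)\one_\eta]\ \text{ is trivial for all }a,b\geq0.
\end{equation}
Let $\eta$ lie at $P$, and let $f$ be a global section of this bundle tensored with $\cO(-P)$. Expand $f$ in the basis containing $v'_\eta$. The coordinates other than that of $v'_\eta$ are regular everywhere and vanish at $P$, so they are zero. Hence $f=hv'_\eta$, where the rational function $h$ has order at least $1-a-b$ at $P$ and no other poles. It has zeros of orders at least $a$ and $b$ at the other two points. Therefore $h=0$, which proves \eqref{three}.

Given $\xi$ and $\eta$, an index $\zeta$ at the third point with $c_{\zeta\eta}\neq0$ always exists. So $\cE_{V'}[\one_\xi-\one_\eta]$ is trivial if $c_{\xi\eta}\neq0$. If $c_{\xi\eta}=0$, it contains $\cO(P)v'_\eta$ and is not trivial. Moreover, $\cE_{V'}[\one_\xi-\one_\eta]\cong\cE_V[\lambda+\one_\xi-\one_\eta]$, because the modifications at the two points depend only on the values of the frames there. We conclude that
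\begin{equation}\label{pairing}
\xi\to\eta\quad\Longleftrightarrow\quad c_{\xi\eta}\neq0.
\end{equation}

\smallskip
{\em Step 3: symmetry and transitivity.} Suppose that $\xi\to\eta$. Taking $(a,b)=(q-1,0)$ in \eqref{three} and applying \eqref{jump}, we get $\eta\to\xi$. Thus our relation defines an undirected graph $\Gamma$, in which every index has a neighbor at each of the other two points. Taking $(a,b)=(1,q-1)$ instead, we get the following rule: if $\xi,\eta,\zeta$ lie at three different points and $\eta$ is adjacent to both $\xi$ and $\zeta$, then $\xi$ is adjacent to $\zeta$.

\smallskip
{\em Step 4: $\Gamma$ is connected.} Fix a connected component. By \eqref{pairing}, the span $U'$ of the $v'_\xi$, with $\xi$ in this component and lying at $P_j$, is the same for $j=1,2,3$. Hence all three residues of $\nabla$ preserve $U'$. A logarithmic connection on $V'\otimes\cO$ is the trivial connection plus a linear combination of its residues, with $1$-forms as coefficients. So $\nabla$ preserves $U'\otimes\cO$. By Lemma \ref{GM}, this subbundle is $\cE_U[\lambda]$ for some $U\neq0$, and $\nu(U)=0=\nu(V)$. Stability gives $U=V$, so the component is all of $\Gamma$.

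\smallskip
{\em Step 5: all classes are good.} Suppose that $\xi$ and $\xi'$ lie at the same point and have a common neighbor $\eta$. If $\zeta$ lies at the third point and is adjacent to $\xi$, then the rule of Step 3 makes it adjacent to $\eta$, and then to $\xi'$. So $\xi$ and $\xi'$ have the same neighbors at the third point. Repeating the argument with one of these in place of $\eta$, we see that all their neighbors agree.

It follows that every path of length three in $\Gamma$ can be shortened. Since $\Gamma$ is connected, Step 3 now shows that any two indices at different points are adjacent. In other words, if $g$ is good, then so are all the classes $g+\one_\xi-\one_\eta$. These differences generate $\Lambda$, so by Step 1 every class is good.

\smallskip
By Lemma \ref{law}, almost all points of $C\cap\Lambda$ are good. For an arbitrary $\lambda\in\widetilde C\cap\ZZ^{3r}$, write $|\lambda|=rn+\rho$ with $0\leq\rho<r$, and fix an index $\xi$. We have inclusions
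$$\cE_V[\lambda+(r-\rho)\one_\xi]\subseteq\cE_V[\lambda]\subseteq\cE_V[\lambda-\rho\one_\xi].$$
For almost all $\lambda$, the two outer weights are twists of good points, so the outer bundles are $\cO(-n-1)^r$ and $\cO(-n)^r$. Then $n\leq e_i\leq n+1$ for all $i$, as desired.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $\chara(K)=0$ and fix $m\geq3$. For all but $o(N^{3m-6})$ of the vectors $\ba\in\{0,\dots,N\}^{3m-6}$, the algebra $A=R/I_\ba$ satisfies the following.
\begin{enumerate}
\item For every $d$, the rank of $\times L:A_{d-1}\to A_d$ is the matching number of $G_d(A)$.
\item $A$ has the WLP if and only if every $G_d(A)$ has a matching that covers one of its two sides.
\item If the syzygy bundle is semistable, then $A$ has the WLP.
\end{enumerate}
\end{theorem}

\begin{proof}
Ranks may be computed over $\QQ$. Let $W$ be as in Example \ref{W}. For any weights $\lambda$, it has a Harder-Narasimhan filtration
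$$0=W_0\subset W_1\subset\dots\subset W_s=W,$$
whose quotients are semistable, with $\nu_h=\nu(W_h/W_{h-1})$ strictly increasing. Each $W_h$ is the only subspace having its dimension and its value of $\nu$ (see \cite{FW}, Section 4).

We claim that, for almost all $\lambda$, the bundles $\mathcal G_h=\cE_{W_h}[\lambda]/\cE_{W_{h-1}}[\lambda]$ are all balanced. We may fix a chamber. By the uniqueness just recalled, $W_h$ is determined by its dimension and by the linear function $\nu(W_h)$. Hence only finitely many filtrations occur in the chamber, and we may fix one. For a proper non-zero subspace $U$ of $W_h/W_{h-1}$, the equation $\nu(U)=\nu_h$ is a non-trivial linear condition on $\lambda$, and there are finitely many such conditions. Thus the quotients are stable outside finitely many hyperplanes. The weights of each quotient are a fixed subset of the coordinates of $\lambda$, so the claim follows from Proposition \ref{stable}.

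The exceptional set is invariant under twists. By Example \ref{W}, all the $\mathcal G_h$ are therefore balanced for almost all $\ba$. Fix such an $\ba$. If $E$ is semistable, then $s=1$, and (3) follows from Lemma \ref{BK}.

To prove (1), fix $d$. Since $\mathcal G_h$ is balanced, $H^1(\mathcal G_h(d))=0$ if $\nu_h\leq d+1$, and $H^0(\mathcal G_h(d))=0$ otherwise. Let $U$ be the largest $W_h$ with $\nu_h\leq d+1$, or $U=0$ if there is none. Then
\begin{equation}\label{cut}
H^1(E_U|_\ell(d))=0\qquad\text{and}\qquad H^0(E_U|_\ell(d))=H^0(E|_\ell(d)).
\end{equation}
Let $B$ be the image of $\bigoplus_nH^1(E_U(n))$ in $\bigoplus_nH^1(E(n))=A$. The sheaf $E_U$ comes from a $\ZZ^3$-graded submodule of the syzygy module, so $B$ is a monomial ideal of $A$.

Compare the cohomology sequences of the restrictions of $E_U$ and $E$ to $\ell$. The first equality in \eqref{cut} gives $LB_{d-1}=B_d$. The kernel of $\times L$ on $A_{d-1}$ is the image of $H^0(E|_\ell(d))$, so by the second equality it lies in $B_{d-1}$. Thus this kernel has dimension $\dim B_{d-1}-\dim B_d$.

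In $G_d(A)$, all the neighbors of the monomials of $B_{d-1}$ lie in $B_d$. So every matching misses at least $\dim B_{d-1}-\dim B_d$ monomials of degree $d-1$. Hence the matching number is at most the rank. The opposite inequality always holds, which proves (1). Part (2) follows at once.
\end{proof}

\begin{remark}\label{positive}
For every $m$, a positive proportion of the exponents give a semistable syzygy bundle. To see this, fix a small $\varepsilon>0$. Take $x^{2N},y^{2N},z^{2N}$ and $m-3$ monomials of degree about $(3-\varepsilon^2)N$, whose exponent vectors are at distances of order $\varepsilon N$ from each other and from $(N,N,N)$. All the numbers $\nu-d_i$ are then positive, and those with $i\geq4$ are $O(\varepsilon^2N)$. The inequalities of Lemma \ref{brenner} are strict for all proper subsets $J$, so they hold on an open cone.
\end{remark}

Lemma \ref{law} gives no bound on the size of the exceptional set. We propose the following.

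\begin{conjecture}
For each $m$ there is $\varepsilon>0$ such that the number of exceptions in Theorem \ref{main} is $O(N^{3m-6-\varepsilon})$.
\end{conjecture}

\section{Level almost complete intersections}

In this section $\chara(K)=0$. We consider the level algebras
$$A(\alpha,\beta,\gamma,t)=R/(x^{\alpha+t},y^{\beta+t},z^{\gamma+t},x^\alpha y^\beta z^\gamma).$$
By \cite{MMN}, they have the WLP except possibly when
\begin{equation}\label{range}
\alpha+\beta+\gamma=3s\ \text{ with }s\in\ZZ,\qquad 0<\alpha,\beta,\gamma\leq2s,\qquad t\geq s.
\end{equation}
Order the exponents so that $\alpha\leq\beta\leq\gamma$. The conjecture of Migliore, Mir\'o-Roig and Nagel says that in the range \eqref{range} the WLP fails exactly in two situations:
\begin{itemize}
\item $t$ is even, $s$ is odd, and two of $\alpha,\beta,\gamma$ are equal;
\item $(\alpha,\beta,\gamma,t)$ is $(2,9,13,9)$ or $(3,7,14,9)$.
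\end{itemize}

The changes of weights used in Proposition \ref{stable} do not preserve levelness, so we produce the points required by Lemma \ref{law} in a different way. The polynomial dependence on one parameter used in the next proof also underlies \cite{BV1,BV2}.

\begin{lemma}\label{aci}
Let $\alpha,\beta,\gamma\geq1$ and $n_1,n_2,n_3\geq0$ be integers with $\alpha+\beta+\gamma=n_1+n_2+n_3=\sigma$, such that $\alpha+n_1$, $\beta+n_2$ and $\gamma+n_3$ are at most $\sigma$. For $n\geq0$, put
$$I_n=(x^{\sigma+n-n_1},y^{\sigma+n-n_2},z^{\sigma+n-n_3},x^\alpha y^\beta z^\gamma).$$
Let $c$ be the coefficient of $X^\alpha Y^\beta Z^\gamma$ in $F=(Y-Z)^{n_1}(Z-X)^{n_2}(X-Y)^{n_3}$. Then:
\begin{enumerate}
\item The syzygy bundle of $I_n$ is semistable, with $\nu=\sigma+n$.
\item $R/I_1$ has the WLP if and only if $c\neq0$.
\item If $c\neq0$, then $R/I_n$ has the WLP for all but finitely many $n$.
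\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $\nu-d_i$ are $n_1,n_2,n_3,n$, and their sum is $\nu$. So the inequality of Lemma \ref{brenner} holds whenever the gcd is $1$. The three remaining inequalities are our hypotheses. This proves (1).

Let $\bar R=R/(L)$. By Lemma \ref{BK}, the WLP holds if and only if the generators have no syzygy of degree $\nu-1$ over $\bar R$. Equivalently, the map
$$\bar R_{n_1-1}\oplus\bar R_{n_2-1}\oplus\bar R_{n_3-1}\oplus\bar R_{n-1}\longrightarrow\bar R_{\nu-1}$$
that they define, between spaces of dimension $\nu$, is bijective. The dual of its cokernel consists of the forms of degree $\nu-1$ in $X-Z$ and $Y-Z$ that are killed by $I_n$, acting by differentiation. Such a form is killed by $\partial_X^{\nu-n_1}$ exactly when it is divisible by $(Y-Z)^{n_1}$. Hence it is killed by the three pure powers exactly when it is divisible by $F$. For $n=0$ there is no such non-zero form, so $R/I_0$ has the WLP. For $n=1$ there are only the scalar multiples of $F$, and (2) follows.

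A syzygy of degree $\nu-1$ is also the same as a triple of forms $f_i\in\bar R_{n_i-1}$ such that $x^\alpha y^\beta z^\gamma$ divides $x^{\nu-n_1}f_1+y^{\nu-n_2}f_2+z^{\nu-n_3}f_3$. After setting $y=1$ and $z=-1-x$, divisibility by $x^\alpha$ reads
$$f_2+(-1)^{\nu-n_3}(1+x)^{\nu-n_3}f_3\equiv0\pmod{x^\alpha}.$$
The conditions for $y^\beta$ and $z^\gamma$ are similar. We obtain a $\sigma\times\sigma$ linear system whose determinant is a polynomial in $n$ on each parity class. If $c\neq0$, it vanishes neither at $n=0$ nor at $n=1$. This proves (3).
\end{proof}

\begin{theorem}\label{level}
The number of quadruples $(\alpha,\beta,\gamma,t)\in\{1,\dots,N\}^4$ satisfying \eqref{range} for which $A(\alpha,\beta,\gamma,t)$ fails the WLP is $o(N^4)$. In particular, the proportion of the quadruples satisfying \eqref{range} for which the conjecture of Migliore, Mir\'o-Roig and Nagel is true tends to $1$.
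\end{theorem}

\begin{proof}
Let $\Lambda_0\subset\ZZ^3$ be the lattice of triples whose sum is divisible by $3$, and let $\Lambda=\Lambda_0\times\ZZ$. Up to their order, the weights of $W$ are
$$(0,\alpha,\alpha+t),\qquad(0,\beta,\beta+t),\qquad(0,\gamma,\gamma+t).$$
Subtracting $\nu=t+2s$ from the first triple embeds $\Lambda$ in the lattice of weights with sum zero. Let $C$ be the cone defined by $0<\alpha,\beta,\gamma<2s$ and $t>s$. It lies in a chamber. Its lattice points give the ideals $I_n$ of Lemma \ref{aci} with
$$(n_1,n_2,n_3)=(2s-\alpha,2s-\beta,2s-\gamma)\qquad\text{and}\qquad n=t-s,$$
so $W$ is semistable at all of them. By Lemmas \ref{law} and \ref{BK}, it suffices to find in each class of $\Lambda/q\Lambda$ a $D$-deep point at which the WLP holds.

For $\theta=(\alpha,\beta,\gamma)\in\Lambda_0$ with entries between $0$ and $2s$, let $c(\theta)$ be the coefficient of $X^\alpha Y^\beta Z^\gamma$ in
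$$F_\theta=(Y-Z)^{2s-\alpha}(Z-X)^{2s-\beta}(X-Y)^{2s-\gamma}.$$
The six permutations of $(0,1,2)$ generate $\Lambda_0$, and each of them has $c(\theta)=\pm2$. A given class of $\Lambda_0/q\Lambda_0$ is therefore represented by a sum $\theta_0+\dots+\theta_k$ of such permutations, in which each of the six occurs as often as we like. Choose a prime $p>3$ with $p\equiv1\pmod q$, and put
$$\theta=\theta_0+p\theta_1+\dots+p^k\theta_k.$$
This triple lies in the given class, and its six numbers $\alpha,\beta,\gamma,2s-\alpha,2s-\beta,2s-\gamma$ are as large as we like. Modulo $p$, we have
$$F_\theta\equiv\prod_{h=0}^kF_{\theta_h}\big(X^{p^h},Y^{p^h},Z^{p^h}\big).$$
Each $F_{\theta_h}$ has degree $3<p$. By the uniqueness of base $p$ expansions,
$$c(\theta)\equiv\prod_{h=0}^kc(\theta_h)=\pm2^{k+1}\not\equiv0\pmod p.$$
By Lemma \ref{aci}, the WLP holds at $(\theta,t)$ for all large $t$. We choose such a $t$ in the required class modulo $q$, which proves the first statement.

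The second follows, since the range \eqref{range} has positive density and the failures predicted by the conjecture form a negligible set.
\end{proof}

The next example shows that the exceptional set in Theorem \ref{main} cannot be described by linear conditions and congruences. The coefficient $c$ is a Clebsch-Gordan coefficient up to normalization, and the zeros below are the familiar ones in which it is a sum of two terms.

\begin{example}\label{product}
For positive integers $\alpha,\beta,\alpha',\beta'$, consider
$$I=\big(x^{\alpha+\alpha'+1},\ y^{\beta+\beta'+1},\ z^{\alpha+\beta+\alpha'+\beta'-1},\ x^\alpha y^\beta z^{\alpha'+\beta'-1}\big).$$
This is the ideal $I_1$ of Lemma \ref{aci} for $(n_1,n_2,n_3)=(\beta+\beta'-1,\alpha+\alpha'-1,1)$. Here
$$\pm c=\binom{n_1}{\beta}\binom{n_2}{\alpha-1}-\binom{n_1}{\beta-1}\binom{n_2}{\alpha}
=\binom{n_1}{\beta-1}\binom{n_2}{\alpha-1}\left(\frac{\beta'}{\beta}-\frac{\alpha'}{\alpha}\right).$$
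Thus $R/I$ fails the WLP if and only if $\alpha\beta'=\alpha'\beta$. When all four parameters are $1$, we recover $(x^3,y^3,z^3,xyz)$.
\end{example}

\section{The connection with finite automata}

A subset of $\NN^k$ is {\em $p$-automatic} if it is accepted by a finite automaton that reads the base $p$ expansions of the $k$ coordinates in parallel. We use two standard facts (see \cite{BHMV}). First, a set defined by a first-order formula from addition, order and $p$-automatic sets is $p$-automatic, and its automaton can be computed. Second, one can decide whether a $p$-automatic set is empty.

The idea that Frobenius acts on syzygies in two variables through finitely many states goes back to Monsky and Teixeira \cite{MT}, who used it for Hilbert-Kunz functions. We apply it with any number of generators, whose exponents vary independently.

\begin{theorem}\label{auto}
Let $\chara(K)=p$ and fix $m\geq3$. The set of those $\ba\in\NN^{3m-6}$ for which $R/I_\ba$ has the WLP is $p$-automatic, and an automaton for it can be computed from $p$ and $m$.
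\end{theorem}

\begin{proof}
Ranks may be computed over $\FF=\FF_{p^2}$. Choose an affine coordinate $T$ on $\ell$ for which $P_1,P_2,P_3$ are finite. Then $x,y,z$ become polynomials of degree one in $T$, and we write $\varpi$ for their product. Let $r=m-1$, and let
$$Z(\ba)=\Big\{f\in\FF[T]^m:\sum_if_iu_i=0\Big\},\qquad\deg f=\max_i(\deg f_i+d_i).$$
A basis $b_1,\dots,b_r$ of $Z(\ba)$, of degrees $e_1,\dots,e_r$, is {\em reduced} if $\deg\sum_kg_kb_k=\max_k(\deg g_k+e_k)$ for all $g_k\in\FF[T]$. This means that the vectors of leading coefficients of the $b_k$ are linearly independent. In that case $E|_\ell\cong\bigoplus\cO(-e_k)$. In this proof we do not order the $e_k$.

The {\em state} of a reduced basis consists of the entries $b_{ki}$ modulo $\varpi$, and of the differences $e_k-e_l$ truncated to the interval $[-3,3]$. There are finitely many states. Let $\mathbf c\in\{0,\dots,p-1\}^{3m-6}$ be a vector of digits. We will construct a reduced basis of $Z(p\ba+\mathbf c)$, with degrees
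\begin{equation}\label{digit}
e'_k=pe_k+\delta_k,\qquad0\leq\delta_k\leq3p-3,
\end{equation}
such that the $\delta_k$ and the new state depend only on $\mathbf c$ and on the old state.

Since Frobenius is flat, raising all entries to the $p$th power gives a basis $b_k^{[p]}$ of $Z(p\ba)$. It is reduced, with degrees $pe_k$. The generators of $I_{p\ba+\mathbf c}$ are $u_i^pw_i$, where the $w_i$ are the generators of $I_{\mathbf c}$, which divide $\varpi^{p-1}$. The map $(f_i)\mapsto(f_iw_i)$ preserves degrees and identifies $Z(p\ba+\mathbf c)$ with the set of sums $\sum_kg_kb_k^{[p]}$, where $g$ ranges over
$$G=\Big\{g\in\FF[T]^r:\ w_i\text{ divides }\sum_kg_kb_{ki}^p\text{ for all }i\Big\}.$$
The state determines $b_{ki}^p$ modulo $\varpi^p$. So the state and $\mathbf c$ determine $G$.

Order the monomials $T^h\one_k$ of $\FF[T]^r$ by $h+pe_k$, breaking ties by $k$. Since $G\supseteq\varpi^{p-1}\FF[T]^r$, its reduced Gr\"obner basis $g^{(1)},\dots,g^{(r)}$ has leading terms $T^{\delta_k}\one_k$ with $\delta_k\leq3p-3$, and involves only monomials with $h\leq3p-3$. The state determines the order on these monomials. Any term order that agrees with ours on them gives the same leading terms, and hence the same reduced Gr\"obner basis, because $G$ has colength $\sum_k\delta_k$. So the $g^{(l)}$ are determined by the state and $\mathbf c$.

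Now set
$$b'_{li}=\frac1{w_i}\sum_kg^{(l)}_kb_{ki}^p.$$
The leading terms of the $g^{(l)}$ lie in distinct positions, so the $b'_l$ form a reduced basis of $Z(p\ba+\mathbf c)$ with the degrees \eqref{digit}. Their entries are determined modulo $\varpi$, since $\varpi w_i$ divides $\varpi^p$. Finally, \eqref{digit} shows that
\begin{equation}\label{persist}
e_k-e_l\geq3\quad\Longrightarrow\quad e'_k-e'_l\geq3.
\end{equation}
Hence the new truncated differences are determined as well. This completes the construction.

We start at $\ba=0$ with a constant basis defined over $\FF_p$, and read the digits of $\ba$ from the left. For $1\leq v\leq3p-3$, let $n_{kv}(\ba)$ be the number with digit $1$ in the places where $\delta_k\geq v$, and digit $0$ elsewhere. By construction, the graph of $n_{kv}$ is $p$-automatic. Since $e_k=\sum_vn_{kv}$, so is the graph of $\ba\mapsto(e_1,\dots,e_r)$.

Write $n_+=\max(n,0)$. The WLP holds if and only if $\dim(A/LA)_d=(\dim A_d-\dim A_{d-1})_+$ for all $d\geq0$. We have
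\begin{align*}
\dim(A/LA)_d&=d+1-\sum_i(d+1-d_i)_++\sum_k(d+1-e_k)_+,\\
\dim A_d-\dim A_{d-1}&=\sum_{J\subseteq\{1,\dots,m\}}(-1)^{|J|}\big(d+1-\deg\lcm(u_i:i\in J)\big)_+.
\end{align*}
Therefore the WLP is expressed by a first-order formula of the required kind.
\end{proof}

For $(x^d,y^d,z^d)$, Li and Zanello \cite{LZ} observed that at least one third of the algebras fail the WLP in any given positive characteristic. Our construction gives the following general statement, which should be compared with Theorem \ref{main}, (3), and Remark \ref{positive}.

\begin{corollary}
Let $\chara(K)=p$ and fix $m\geq3$. There is $\varepsilon>0$ such that only $O(N^{3m-6-\varepsilon})$ vectors $\ba\in\{0,\dots,N\}^{3m-6}$ give an algebra that has both a semistable syzygy bundle and the WLP.
\end{corollary}

\begin{proof}
By Lemma \ref{BK}, it suffices to count the $\ba$ for which $E|_\ell$ is balanced. We follow the gap $\max e_k-\min e_k$ as the digits are read. The zero digit multiplies it by $p$, and by \eqref{persist} it never falls below $3$ once it has reached $3$.

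Let $\mathbf c$ be a unit vector, and suppose that the block $0,0,\mathbf c,0,0$ occurs among the digits of $\ba$. If the gap is positive before the block, the first two zeros make it at least $4$. Otherwise, since $\sum_ke_k$ is the sum of the exponents, it is congruent to $1$ modulo $m-1$ after $\mathbf c$ is read. The gap is then positive, and the last two zeros make it at least $4$. In both cases $E|_\ell$ is not balanced.

The proportion of words of length $n$ that avoid a given block decreases exponentially in $n$, and the result follows.
\end{proof}

We close by showing that Theorem \ref{auto} has no analogue in characteristic zero.

\begin{corollary}
Suppose we are given finitely many ideals $I_\ba$ with four generators, whose exponents are affine linear functions of common positive integer parameters. Consider the question whether, for some value of the parameters, all the quotients fail the WLP. This question is decidable in each characteristic $p$, and undecidable in characteristic zero. In particular, in characteristic zero the set of exponents with the WLP is not automatic in any base.
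\end{corollary}

\begin{proof}
If the set of exponents with the WLP is automatic, then the question asks whether a computable automatic set is non-empty, so it is decidable. By Theorem \ref{auto}, this applies in characteristic $p$.

Any polynomial equation in positive integers can be rewritten, with extra variables, as a system of equations of the forms $t_it_j=t_k$, $t_i+t_j=t_k$ and $t_i=1$. Each of these is an equation $\alpha\beta'=\alpha'\beta$ with affine linear $\alpha,\beta,\alpha',\beta'$. By Example \ref{product}, an algorithm in characteristic zero would solve Hilbert's tenth problem, which is impossible \cite{Ma}.
\end{proof}

\end{document}
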